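# A Single Chain of Inclusions for the Sharpened Bohnenblust Inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brandenberg and König bounded the circumradius–diameter ratio of a convex body with respect to an arbitrary gauge body by the Minkowski asymmetries of the two bodies. They also proved that the bound is attained for all prescribed values of the asymmetries. We obtain both statements from one chain of inclusions. The chain shows that equality persists when either body is moved towards its difference body, so only a simplex and its reflection have to be checked, and for these equality holds by definition. The same argument yields extremal pairs for every fixed gauge body.

## 1 Introduction

Jung [9] determined how large the circumradius of a set of given diameter can be in Euclidean space. Bohnenblust [1] did the same for general normed spaces, and Leichtweiß [10] treated the corresponding problem for width and inradius. All these bounds depend on the dimension. The central result of Brandenberg and König [7, Theorem 4.1] replaces the dimension in Bohnenblust's bound by the Minkowski asymmetries of the body and the gauge. Their sharpened versions of the inequalities of Leichtweiß, Jung and Steinhagen are deduced from it.

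That theorem consists of an inequality and the assertion that it is tight for every pair of asymmetry values. The inequality has a short proof in [7], and most of the work goes into tightness. There, the circumradius of one partial difference body of a simplex with respect to another is computed in a separate lemma. Its proof constructs an auxiliary point for each vertex, tests that point against the facets of the simplex, and establishes a matching lower bound. The parameters are then fitted to the asymmetries, and the resulting quotient is compared with the bound.

We give a proof without these steps. We deform the two bodies so that, after normalization, the larger side of the inequality stays fixed and the smaller side cannot decrease. Equality therefore survives the deformation, while the asymmetries run through all smaller values. The only radius we evaluate by hand is the asymmetry of a simplex.

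The ingredients have precedents. The outer inclusions of our chain are those by which the inequality is proved in [7] (see also [3, 4]), and for simplices our extremal bodies are dilatates of the ones used there. Passing optimality from the ends of a chain to its interior is a familiar device, used in [4] for the equality case of simplices and in [2] for symmetrizations. In [2] one also finds the idea of lowering the asymmetry while keeping a chain optimal. Minkowski combinations of a body with its gauge are used in [5, Lemma 2.3], and means of convex bodies are related to the Banach–Mazur distance in [6]. Our contribution is to insert the deformed bodies into the proof of the inequality itself, which then proves tightness as well.

Sections 2 and 3 fix the definitions and prove the one lemma on deformations that we need. The theorem and its dual form follow in Section 4. Section 5 applies the lemma to the ratio of in- and circumradius. No result from the literature is used in the proofs.

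## 2 Notation and Radii

A *convex body* is a non-empty compact convex subset of $\mathbb R^d$, not necessarily full-dimensional. We write $\mathcal C^d$ for the family of convex bodies other than singletons; singletons are dealt with at the beginning of Section 4. Sums of sets are Minkowski sums, and $K-K:=K+(-K)$.

For convex $A$ and $\alpha,\beta\ge0$ we have $\alpha A+\beta A=(\alpha+\beta)A$. In particular, for convex $A,B$ and $\lambda\in[0,1]$,

$$A\subset B\quad\Longrightarrow\quad A\subset(1-\lambda)A+\lambda B\subset B. \tag{1}$$

**Definition 2.1** *(Circumradius and diameter).*
For convex bodies $K,C$ let

$$R(K,C):=\inf\{\rho\ge0: K\subset c+\rho C\text{ for some }c\in\mathbb R^d\},$$

$$R_1(K,C):=\sup\{R([x,y],C):x,y\in K\},$$

where $\inf\emptyset=\infty$. These are the *circumradius* and half the *diameter* of $K$ with respect to $C$.

By compactness, the infimum is attained when it is finite. Both radii are unchanged if $K$ or $C$ is translated, or if both are reflected in the origin. They are positively homogeneous of degree $1$ in $K$ and of degree $-1$ in $C$. Moreover,

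$$A\subset A'\subset B'\subset B\quad\Longrightarrow\quad R(A,B)\le R(A',B')\le1. \tag{2}$$

A translate of $\rho C$ contains $[x,y]$ exactly when $x-y\in\rho(C-C)$. Hence

$$R_1(K,C)\text{ is the least }\rho\ge 0\text{ with }K-K\subset\rho(C-C), \tag{3}$$

and it is infinite if there is no such $\rho$.

## 3 Minkowski Asymmetry

### 3.1 Definition and the simplex

We refer to [8] for background on measures of symmetry.

**Definition 3.1** *(Minkowski asymmetry).*
The *Minkowski asymmetry* of $K\in\mathcal C^d$ is $s(K):=R(-K,K)$. We call $K$ *Minkowski centered* if $-K\subset s(K)K$.

The asymmetry is finite because $K$ has non-empty relative interior. It is at least $1$ because $K$ and $-K$ have the same Euclidean diameter. If $-K\subset c+s(K)K$, then $K+\frac{c}{s(K)+1}$ is Minkowski centered, so every body has a Minkowski centered translate.

**Example 3.2** *(The simplex).*
We recall why a simplex has asymmetry $d$. Identify $\mathbb R^d$ with $H=\{x\in\mathbb R^{d+1}:\sum_i x_i=0\}$ and let

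$$S:=\{x\in H: x_i\le1\text{ for all }i\}.$$

On $S$ each coordinate has range $[-d,1]$, so $-S\subset dS$. If $-S\subset c+\rho S$ with $c\in H$, then $d\le c_i+\rho$ for all $i$, and summing gives $d\le\rho$. Thus $S$ is Minkowski centered and $s(S)=d$.

### 3.2 Lowering the asymmetry

For $K\in\mathcal C^d$ we normalize the difference body by

$$B_K:=\frac{1}{s(K)+1}(K-K).$$

If $K$ is Minkowski centered and $\sigma\in[1,s(K)]$, we choose $\lambda\in[0,1]$ with $\sigma=1-\lambda+\lambda s(K)$ and put

$$K_\sigma:=(1-\lambda)B_K+\lambda K.$$

If $s(K)=1$, then $B_K=K$ and the choice of $\lambda$ does not matter. In all cases $K_{s(K)}=K$.

**Lemma 3.3** *(Partial symmetrization).*
Let $K\in\mathcal C^d$ be Minkowski centered, $s:=s(K)$, and $\sigma\in[1,s]$. Then

a) $\ \frac1sK\subset\frac1\sigma K_\sigma\subset B_K\subset K_\sigma\subset K$, and

b) $\ K_\sigma$ is Minkowski centered, $s(K_\sigma)=\sigma$, and $B_{K_\sigma}=B_K$.

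**Proof.**
a) Adding $K$ to $\frac1sK\subset-K\subset sK$ and dividing by $s+1$ gives $\frac1sK\subset B_K\subset K$. Now $K_\sigma$ is a convex combination of $B_K$ and $K$, and

$$\tfrac1\sigma K_\sigma=\tfrac{1-\lambda}{\sigma}B_K+\tfrac{\lambda s}{\sigma}\left(\tfrac1sK\right)$$

is a convex combination of $B_K$ and $\frac1sK$. So the claim follows from (1).

b) Since $B_K=-B_K$, we may reflect the first three sets in a), which gives

$$-\tfrac1sK\subset-\tfrac1\sigma K_\sigma\subset K_\sigma\subset K.$$

By (2), $1=R(-\frac1sK,K)\le R(-\frac1\sigma K_\sigma,K_\sigma)\le1$. Hence $s(K_\sigma)=\sigma$, and the middle inclusion says that $K_\sigma$ is Minkowski centered. Finally,

$$K_\sigma-K_\sigma=2(1-\lambda)B_K+\lambda(s+1)B_K=(\sigma+1)B_K. \qquad\Box$$

## 4 The Bounds of Bohnenblust and Leichtweiß

**Degenerate cases.** Following [7], we read $0/0$ and $\infty/\infty$ as $1$, and we assign asymmetry $1$ to singletons. If $K$ or $C$ is a singleton, or if $R_1(K,C)=\infty$, then $R(K,C)=R_1(K,C)\in\{0,\infty\}$. Inequality (4) below then holds because its right-hand side is at least $1$. We may therefore assume that $K,C\in\mathcal C^d$ and $0<R_1(K,C)<\infty$.

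**Theorem 4.1** *(Sharpened Bohnenblust inequality [7]).*
All convex bodies $K,C\subset\mathbb R^d$ satisfy

$$\frac{R(K,C)}{R_1(K,C)}\le\frac{(s(C)+1)\,s(K)}{s(K)+1}. \tag{4}$$

For any $\sigma,\tau\in[1,d]$, equality is attained by a pair with $s(K)=\sigma$ and $s(C)=\tau$.

**Proof.**
Translate $K$ and $C$ so that both are Minkowski centered. By (3), the least factor $\rho$ with $B_K\subset\rho B_C$ is

$$\rho=\frac{s(C)+1}{s(K)+1}\,R_1(K,C).$$

Thus (4) says that $R(K,C)/s(K)\le\rho$. For all $\sigma\in[1,s(K)]$ and $\tau\in[1,s(C)]$, Lemma 3.3 a) gives

$$\tfrac1{s(K)}K\ \subset\ \tfrac1\sigma K_\sigma\ \subset\ B_K\ \subset\ \rho B_C\ \subset\ \rho C_\tau\ \subset\ \rho C,$$

and so, by (2),

$$\frac{R(K,C)}{s(K)}\ \le\ \frac{R(K_\sigma,C_\tau)}{\sigma}\ \le\ \rho. \tag{5}$$

This proves (4).

By Lemma 3.3 b), the pair $(K_\sigma,C_\tau)$ has asymmetries $\sigma,\tau$ and the same factor $\rho$ as $(K,C)$. Hence the second inequality in (5) is (4) for this pair, and it is an equality whenever $(K,C)$ attains equality in (4).

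The pair $(K,C)=(-S,S)$ from Example 3.2 does attain equality, since $\rho=1$ and $R(-S,S)=s(S)=s(-S)$. Both of its asymmetries equal $d$, so all $\sigma,\tau\in[1,d]$ occur. $\Box$

The pair $(-C,C)$ attains equality in (4) for every $C$, for the same reason as $(-S,S)$. Deforming only one of its two members gives the following addition to the theorem.

**Corollary 4.2** *(Tightness with one body fixed).*
Let $C\in\mathcal C^d$ be Minkowski centered and $\sigma\in[1,s(C)]$. Then both $(-C_\sigma,C)$ and $(C,-C_\sigma)$ attain equality in (4), and $s(-C_\sigma)=\sigma$.

**Remark 4.3** *(On the extremal bodies).*
Asymmetries beyond $s(C)$ cannot always be reached with a fixed gauge. For a cube $C$ we have $R(K,C)=R_1(K,C)$ for all $K$, so equality in (4) forces $s(K)=1$.

For $d\ge2$, the body $S_\sigma$ is a dilatate of $S-\alpha S$ with $\alpha=\frac{d-\sigma}{d\sigma-1}$. This explains the choice of parameters in [7].

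We turn to the dual statement. Let $h$ denote the support function. The *inradius* $r(K,C)$ is the supremum of all $\rho\ge0$ for which $K$ contains a translate of $\rho C$. Half the *width* of $K$ is

$$r_1(K,C):=\inf_{a\ne0}\frac{h(K-K,a)}{h(C-C,a)},$$

where, in this infimum, a quotient with denominator $0$ counts as $\infty$.

**Corollary 4.4** *(Sharpened Leichtweiß inequality [7]).*
For $K,C\in\mathcal C^d$,

$$\frac{r_1(K,C)}{r(K,C)}\le\frac{(s(K)+1)\,s(C)}{s(C)+1},$$

and equality occurs for all prescribed values $s(K),s(C)\in[1,d]$.

**Proof.**
By definition, $r(K,C)=R(C,K)^{-1}$. Comparing support functions shows that $r_1(K,C)$ is the largest $\rho$ with $\rho(C-C)\subset K-K$, so $r_1(K,C)=R_1(C,K)^{-1}$ by (3). Now apply Theorem 4.1 to the pair $(C,K)$. $\Box$

## 5 The Ratio of Circumradius and Inradius

Lemma 3.3 also supplies extremal pairs for [7, Theorem 6.1], whose tightness is shown there with a second family of bodies. The proof of the inequality below is the one from [7].

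**Theorem 5.1** *(Circumradius versus inradius [7]).*
For $K,C\in\mathcal C^d$,

$$\frac{R(K,C)}{r(K,C)}\ge\max\left\{\frac{s(K)}{s(C)},\frac{s(C)}{s(K)}\right\},$$

and equality occurs for all prescribed values $s(K),s(C)\in[1,d]$.

**Proof.**
The left-hand side is $R(K,C)R(C,K)$, which is symmetric in $K$ and $C$. We may assume that it is finite. Composing containments yields

$$s(K)\le R(-K,-C)\,R(-C,C)\,R(C,K)=s(C)\,R(K,C)\,R(C,K).$$

The same holds with $K$ and $C$ exchanged, which proves the inequality.

For tightness, let $1\le\tau\le\sigma\le d$, $K:=S_\sigma$ and $C:=K_\tau$. By Lemma 3.3, $s(K)=\sigma$, $s(C)=\tau$, and $C\subset K\subset\frac\sigma\tau C$. Thus $R(K,C)R(C,K)\le\sigma/\tau$, and equality holds. The case $\sigma<\tau$ follows by symmetry. $\Box$
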